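\documentclass{scrartcl}

\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{exa}{Example}

\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\U{\mathcal{U}}
\def\Z{\mathbb{Z}}
\def\jabs{\mathrel{\lhd_J}}
\let\notto\nrightarrow
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Adjoint functors and the templates generated by finite duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite relational structure $A$ \emph{generates} $B$ if $B$ is
homomorphically equivalent to the image of $A$ under a right adjoint
functor. Foniok and Tardif proved that every structure generated by a
structure with finite duality has tree duality. We determine this class of
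structures exactly: $B$ belongs to it if and only if $B$ has symmetric
polymorphisms of all arities and an explicit chain of $5$-ary polymorphisms.
Equivalently, $B$ generates neither a certain six-element structure nor a
fixed-point-free action of a finite simple group. One functor applied to the
dual of one oriented tree always suffices, and membership in the class is
decidable.

We also show that recognising tree duality and recognising bounded-height
tree duality are both EXPTIME-complete, even for core digraphs.
\end{abstract}

\section{Introduction}

The \emph{constraint satisfaction problem} with a finite \emph{template} $B$
asks whether a given structure $X$ has a homomorphism to $B$, written
$X\to B$. Several of its tractable cases are explained by the shape of the
structures that prevent such a homomorphism.

We call $\F$ a \emph{complete set of obstructions} for $B$ if the finite
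structures $X$ with $X\notto B$ are exactly those to which some member of
$\F$ maps. The template has \emph{finite duality} if $\F$ can be chosen
finite, and \emph{tree duality} if $\F$ can be chosen to consist of trees. (A
structure is a tree if its element--tuple incidence multigraph is a tree.) A
digraph has \emph{bounded-height tree duality} if, in addition, these trees
can be chosen so that they all map to one directed path.

Finite duality is well understood. Ne\v set\v ril and Tardif~\cite{NT} showed
that it implies tree duality, and that every tree $T$ with at least one tuple
has a \emph{dual} $D(T)$, a finite template whose only obstruction is $T$.
Foniok and Tardif~\cite{FT} proposed to obtain further templates from these
by applying right adjoint functors, such as the arc-graph construction. Their
main theorem says that right adjoints preserve tree duality. They also showed
that near-unanimity functions are preserved, and left open which templates
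arise. In particular, they knew no digraph with a near-unanimity function and
bounded-height tree duality that could not be obtained in this way.

We turn their theorem into an equivalence. A template arises from finite
duality if and only if it has tree duality and a sequence of polymorphisms
that we call a \emph{Maltsev chain} (Theorem~\ref{thm:main}). Tree duality can
here be weakened to the existence of symmetric polymorphisms of all arities,
and this leads to a description by forbidden templates. An oriented path on
$14$ vertices has both properties considered in~\cite{FT} but no Maltsev
chain.

The closest earlier results concern the templates obtained from one
particular template with finite duality, the single arc. Bodirsky and
Starke~\cite{BS} characterised them by a duality and by a fragment of
Datalog. Meyer and Starke~\cite{MS} proved that they are the templates with a
quasi Maltsev polymorphism and symmetric polymorphisms of all arities, and
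that the corresponding forbidden templates are the transitive tournament on
three vertices and actions of finite simple groups. Our theorem has the same
form as theirs but covers all finite dualities, and its proof is different.
The closure of finite duality under these constructions was also considered
in~\cite{St}; we know of no previous characterisation of it. Later work on the
functors themselves~\cite{FT15,DKO} asks when they have right adjoints of
their own.

Foniok and Tardif also asked for the complexity of recognising bounded-height
tree duality, and noted that tree duality was not known to be in PSPACE. The
best bounds known to us for tree duality are NP-hardness and membership in
EXPTIME~\cite{CL}; the question for cores and for digraphs is listed as open
in~\cite{Bod}. We prove that both problems are EXPTIME-complete for core
digraphs (Theorem~\ref{thm:exp}).

We use standard notions of universal algebra, for which~\cite{Bod} may be
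consulted. Vocabularies are finite, and so are structures, except in
Theorem~\ref{thm:hl} and its application. We write $[k]=\{1,\dots,k\}$.

\section{Adjoint functors and Maltsev chains}

Let $\sigma$ and $\tau$ be vocabularies. A \emph{pattern} consists of a
$\sigma$-structure $P$ and, for each $R\in\tau$ of arity $r$, a
$\sigma$-structure $Q_R$ with homomorphisms $q_{R,1},\dots,q_{R,r}:P\to Q_R$.
It defines a \emph{right adjoint} $\Psi$. The elements of the $\tau$-structure
$\Psi A$ are the homomorphisms $P\to A$, and $R(\Psi A)$ consists of the tuples
$(g\circ q_{R,1},\dots,g\circ q_{R,r})$ with $g:Q_R\to A$. The left adjoint
$\Psi^{-1}$ replaces each element of a $\tau$-structure by a copy of $P$ and
each $R$-tuple by a copy of $Q_R$, and glues these copies along the maps
$q_{R,i}$. By~\cite{Pul} (see also~\cite{FT}),
\[X\to\Psi A\quad\text{if and only if}\quad\Psi^{-1}X\to A.\]
We say that $A$ \emph{generates} $B$ if $B\to\Psi A$ and $\Psi A\to B$ for some
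right adjoint $\Psi$. Right adjoints compose, so this relation is transitive.
It is also known as pp-constructability~\cite{BOP}.

Let $\U A$ be the structure whose elements are the non-empty subsets of $A$,
with $(X_1,\dots,X_r)\in R(\U A)$ if $R(A)\cap(X_1\times\dots\times X_r)$
projects onto every $X_i$.

\begin{theorem}[\cite{FV}]\label{thm:fv}
A structure $A$ has tree duality if and only if $\U A\to A$. \qed
\end{theorem}

A \emph{polymorphism} of $A$ is a homomorphism $f:A^k\to A$. It is
\emph{idempotent} if $f(x,\dots,x)=x$, \emph{symmetric} if its value does not
depend on the order of its arguments, and \emph{totally symmetric} if its value
depends only on the set of its arguments. A homomorphism $s:\U A\to A$ yields
the totally symmetric polymorphisms $s(\{x_1,\dots,x_k\})$. Conversely, a
totally symmetric polymorphism whose arity is at least $|A|$ and at least every
$|R(A)|$ defines a homomorphism $\U A\to A$: for a tuple of $R(\U A)$, apply it
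to a list of all members of $R(A)\cap(X_1\times\dots\times X_r)$.

A \emph{Maltsev chain} is a sequence $e_1,\dots,e_n$ of $5$-ary polymorphisms
such that, with $d_i(x,y,w)=e_i(x,y,y,y,w)$,
\begin{gather}
e_i(x,y,z,z,w)=e_i(x,z,z,y,w)=d_i(x,y,w)\qquad(1\le i\le n),\tag{M1}\\
d_i(x,y,y)=d_{i+1}(x,x,y)\qquad(1\le i<n),\tag{M2}\\
d_1(x,x,y)=d_1(x,x,x),\qquad d_n(x,y,y)=d_n(y,y,y).\tag{M3}
\end{gather}
For instance, a Maltsev polymorphism applied to the middle three arguments is
a chain of length one.

Maltsev chains and symmetric polymorphisms pass from $A$ to every $B$ that $A$
generates. Indeed, polymorphisms of $A$ act pointwise on $\Psi A$, and we can
compose them with homomorphisms $B\to\Psi A\to B$. In a core we may take them
to be idempotent, by composing $f$ with the inverse of the automorphism
$x\mapsto f(x,\dots,x)$; by (M2), this automorphism is the same for all members
of a chain.

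Two kinds of forbidden templates will appear. First, a set on which a monoid
acts is regarded as a structure with one binary relation $\{(x,\gamma x)\}$ for
each element $\gamma$ of the monoid. Homomorphisms are then the equivariant
maps. An action is \emph{fixed-point-free} if no point is fixed by the whole
monoid. Second, let $W$ be the structure whose six elements are the triples
$(p,q,m)\in\{0,1\}^3$ with $p\ne q$ or $m=1$, with the relations
\begin{align*}
C_0&=\{(0,0,1)\},\qquad C_1=\{(1,1,1)\},\qquad U=\{(p,q,m):m=1\},\\
S&=\{((p,q,m),(p',q',m')):q=p'\},\\
E&=\{((p,q,m),(p,q,m')):p=q\text{ or }mm'=0\}.
\end{align*}

\begin{theorem}\label{thm:main}
For every finite structure $B$, the following are equivalent:
\begin{itemize}
\item[(1)] $B$ is generated by a structure with finite duality;
\item[(2)] $B$ is generated by the dual $D(T)$ of an oriented tree $T$;
\item[(3)] $B$ has tree duality and a Maltsev chain;
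\item[(4)] $B$ has symmetric polymorphisms of all arities and a Maltsev chain;
\item[(5)] $B$ generates neither $W$ nor a fixed-point-free action of a finite
simple group.
\end{itemize}
\end{theorem}

The implication (2)$\Rightarrow$(1) is trivial, and (3)$\Rightarrow$(4) follows
from Theorem~\ref{thm:fv}. We prove (4)$\Rightarrow$(2) in
Section~\ref{sec:gen} and (4)$\Leftrightarrow$(5) in Section~\ref{sec:forb}.
Since finite duality implies tree duality~\cite{NT} and right adjoints preserve
tree duality~\cite{FT}, the next proposition gives (1)$\Rightarrow$(3). Its
proof uses the one-tolerant powers of~\cite{LLT}.

\begin{prop}
Every structure $A$ with finite duality has a Maltsev chain.
\end{prop}

\begin{proof}
Choose $n$ so that each member of a finite complete set of obstructions has
fewer than $n$ tuples. Define a structure $A'$ on $A^n$ by putting a tuple into
$R(A')$ if at least $n-1$ of its $n$ projections lie in $R(A)$. Any $n-1$
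tuples of $A'$ are preserved by a common projection to $A$. Hence no
obstruction maps to $A'$, and there is a homomorphism $t:A'\to A$.

Let $p(y,z,u)$ be $u$ if $y=z$ and $y$ otherwise, and put
\[e_i(x,y,z,u,w)=t(\underbrace{w,\dots,w}_{i-1},p(y,z,u),
\underbrace{x,\dots,x}_{n-i}).\]
This is a polymorphism, because $p$ occurs in only one coordinate. The
identities $p(y,z,z)=p(z,z,y)=y$ give (M1), and then (M2) and (M3) are
immediate.
\end{proof}

\begin{cor}
A digraph can be obtained from digraphs with finite duality by right adjoints,
finite products and homomorphic equivalence if and only if it has tree duality
and a Maltsev chain. In that case it is homomorphically equivalent to
$\Psi D(T)$ for one oriented tree $T$ and one right adjoint $\Psi$ from digraphs
to digraphs.
\end{cor}

\begin{proof}
A chain can be lengthened by appending $e_n(w,w,w,w,w)$, so condition (4) is
preserved by finite products. Now apply Theorem~\ref{thm:main}.
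\end{proof}

\begin{exa}
Let $H$ be the oriented path $v_0,\dots,v_{13}$ whose arcs point forwards~($+$)
or backwards~($-$) according to the word
\[{+}{+}{+}{+}\,{-}{-}{+}{-}{-}\,{+}{+}{+}{+}.\]
As in every oriented path, minimum and maximum in the order of the indices are
polymorphisms. So $H$ has tree duality, and the median is a near-unanimity
function. Moreover, \emph{a digraph with tree duality that maps to a directed
path has bounded-height tree duality}: if the directed path has $h$ arcs, each
obstruction of height greater than $h$ can be replaced by a subtree of height
$h+1$.

Nevertheless $H$ has no Maltsev chain. Endomorphisms of $H$ fix $v_0$ and
$v_{13}$, its only vertices on the lowest and highest level. So the identity is
the only endomorphism, and all polymorphisms are idempotent. Let $\rho$ be the
set of pairs joined by a walk of shape ${+}{+}{+}{-}{-}{+}{-}{-}$; it is
preserved by all polymorphisms. With $a=v_1$ and $b=v_9$, it contains $(a,a)$,
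$(a,b)$ and $(b,b)$. A walk of this shape from $b$ reaches $v_{12}$ after three
steps, so it ends at $b$. Applying $e_i$ to the pairs
$(b,b),(b,b),(a,b),(a,a),(a,a)$ gives $(d_i(b,b,a),d_i(b,a,a))\in\rho$. A chain
would thus give a sequence of $\rho$-steps from $b$ to $a$, which is
impossible. (Oriented paths encoding directed reachability are known; see,
e.g.,~\cite{Egri}.)
\end{exa}

\section{Generation from finite duality}\label{sec:gen}

In this section we prove (4)$\Rightarrow$(2). We may assume that $B$ is a core.
If $|B|=1$, then any $D(T)$ generates $B$: let $P$ be a single vertex, and let
$Q_R$ be $P$ if $R(B)\ne\emptyset$ and a loop otherwise. So let $B$ be a core
with $|B|\ge2$, with idempotent symmetric polymorphisms of all arities and an
idempotent Maltsev chain $e_1,\dots,e_n$.

The plan is to find a left adjoint whose values are actions of a fixed finite
monoid, and to show that among such actions only finitely many obstructions
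are needed. We begin with the algebra.

Let $\C$ be the set of idempotent polymorphisms of $B$. The algebra $(B,\C)$ is
\emph{finitely related}, that is, its term operations are the polymorphisms of
finitely many relations: those of $B$ and the singletons. A \emph{subpower} is
a non-empty subset of a finite power of $B$ that is closed under the
coordinatewise action of $\C$.

\begin{lemma}\label{lem:cd}
Every subpower is finitely related and has a distributive lattice of
congruences.
\end{lemma}

\begin{proof}
By~\cite{Gumm}, a variety is congruence modular if its algebras have the
shifting property: for congruences with $\alpha\cap\beta\subseteq\gamma$, the
relations $x\mathrel\alpha y$, $u\mathrel\alpha v$, $x\mathrel\beta u$,
$y\mathrel\beta v$ and $u\mathrel\gamma v$ imply $x\mathrel\gamma y$. We check
this in the variety generated by $(B,\C)$. Put $c_0=x$ and $c_i=d_i(x,y,y)$, so
that $c_{i-1}=d_i(x,x,y)$ and $c_n=y$. For $m=e_i(x,x,u,v,y)$ we have
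\[m\mathrel\gamma e_i(x,x,u,u,y)=c_{i-1},\quad
m\mathrel\beta e_i(x,x,x,y,y)=c_i,\quad
m\mathrel\alpha e_i(x,x,u,u,x)=x\mathrel\alpha c_i.\]
Hence $c_{i-1}\mathrel\gamma m\mathrel\gamma c_i$ for every $i$, and
$x\mathrel\gamma y$.

A finite algebra with weak near-unanimity terms of all sufficiently large
arities generates a congruence meet-semidistributive variety~\cite{MM}, and
idempotent symmetric operations are such terms. Modular meet-semidistributive
lattices are distributive, so our variety is congruence distributive. A finite,
finitely related algebra in such a variety has a near-unanimity
term~\cite{Barto}. The subpowers of $(B,\C)$ inherit this term, and finite
algebras with a near-unanimity term are finitely related~\cite{BP}.
\end{proof}

Let $S\subseteq S'$ be subpowers. We say that $S$ \emph{absorbs} $S'$ if some
$t\in\C$ takes its value in $S$ whenever all its arguments are in $S'$ and all
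but at most one are in $S$. We say that $S$ \emph{J\'onsson absorbs} $S'$, and
write $S\jabs S'$, if there are ternary $f_1,\dots,f_l\in\C$ with
$f_i(S,S',S)\subseteq S$ and
\[f_1(x,x,y)=x,\qquad f_i(x,y,y)=f_{i+1}(x,x,y),\qquad f_l(x,y,y)=y.\]

\begin{theorem}[\cite{BB}]\label{thm:bb}
In a finite, finitely related algebra, every J\'onsson absorbing subuniverse is
absorbing. \qed
\end{theorem}

\begin{lemma}\label{lem:jabs}
The relation $\jabs$ is transitive. If $\alpha$ and $\beta$ are congruences of
a subpower, then $\alpha\circ\beta\jabs\alpha\vee\beta$.
\end{lemma}

\begin{proof}
If the $f_i$ witness $S\jabs S'$ and the $g_j$ witness $S'\jabs S''$, then the
operations $f_i(x,g_j(x,y,z),z)$, ordered lexicographically by $(i,j)$, witness
$S\jabs S''$.

Let $R$ be a binary relation on a subpower that is closed under $\C$. We claim
that $d_1,\dots,d_n$ witness $R\jabs R\circ R^{-1}\circ R$. Take $(u,v)$ and
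$(u',v')$ in $R$, and $(a,b)$ such that $(a,b')$, $(a',b')$ and $(a',b)$ are in
$R$. By (M1), applying $e_i$ to $(u,v),(a,b'),(a',b'),(a',b),(u',v')$ gives
$(d_i(u,a,u'),d_i(v,b,v'))\in R$, as claimed. Starting with
$R=\alpha\circ\beta$ and repeatedly replacing $R$ by $R\circ R^{-1}\circ R$, we
reach $\alpha\vee\beta$ after finitely many steps.
\end{proof}

Fix an integer $N$ that is at least $|B|$ and at least every $|R(B)|$. Let
$\Omega$ be the monoid of all maps $[N]\to[N]$. An \emph{$\Omega$-set} is a set
with a left action of $\Omega$, regarded as a structure. For each set $Y$, the
set $[N]^Y$ is an $\Omega$-set under composition. So is the set $F$ of $N$-ary
members of $\C$, under
\[(\pi f)(x)=f(x\circ\pi)\qquad(x\in B^N).\]
Operations from $\C$ act pointwise on $F$ and commute with $\Omega$. Thus the
homomorphisms from a finite $\Omega$-set to $F$, if there are any, form a
subpower. No element of $F$ is fixed by all of $\Omega$, because a constant map
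with value $i$ sends every $f\in F$ to the $i$-th projection $\pr_i$.

The next lemma is a form of the free structure construction of~\cite{BBKO}.

\begin{lemma}\label{lem:free}
There is a right adjoint $\Psi$ such that, for every $X$, the structure
$\Psi^{-1}X$ is an $\Omega$-set, and $X\to B$ if and only if $\Psi^{-1}X\to F$.
\end{lemma}

\begin{proof}
Let $P=[N]^B$, $Q_R=[N]^{R(B)}$ and $q_{R,i}(\phi)=\phi\circ p_i$, where
$p_i:R(B)\to B$ takes the $i$-th entry. Then $\Psi^{-1}X$ is a quotient of an
$\Omega$-set by an $\Omega$-invariant equivalence, so it is an $\Omega$-set. It
remains to show that $B$ and $\Psi F$ are homomorphically equivalent.

Send $b\in B$ to the homomorphism $\phi\mapsto\pr_{\phi(b)}$ from $P$ to $F$. A
tuple $r\in R(B)$ then goes to the tuple of $R(\Psi F)$ given by
$\psi\mapsto\pr_{\psi(r)}$. Hence $B\to\Psi F$.

Conversely, let $1\le|Y|\le N$ and let $h:[N]^Y\to F$ be a homomorphism. There
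is a unique polymorphism $\bar h:B^Y\to B$ with
$h(\phi)(x)=\bar h(x\circ\phi)$ for all $\phi$ and $x$, namely
$\bar h(z)=h(\iota)(z\circ\kappa)$, where $\iota:Y\to[N]$ is injective and
$\kappa$ is a left inverse of $\iota$. Send $h\in\Psi F$ to
$\bar h(\mathrm{id}_B)$. If $R(B)\ne\emptyset$, the tuple of $R(\Psi F)$ given
by $g:Q_R\to F$ goes to $(\bar g(p_1),\dots,\bar g(p_r))$. This lies in $R(B)$,
being the result of applying $\bar g$ to all tuples of $R(B)$. If
$R(B)=\emptyset$, then $Q_R$ is a single fixed point and $R(\Psi F)=\emptyset$.
\end{proof}

For $2\le k\le N$, let $K=[N]^{[k]}$, and let $\partial K$ be the
$\Omega$-subset of non-injective maps. We think of $K$ as a simplex with
boundary $\partial K$. A homomorphism $\partial K\to F$ is \emph{fillable} if it
extends to $K$. The following lemma is an approximate Chinese remainder
theorem.

\begin{lemma}\label{lem:fill}
The set of fillable homomorphisms absorbs the set of all homomorphisms
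$\partial K\to F$.
\end{lemma}

\begin{proof}
The boundary is the union of the \emph{faces} $\{\phi:\phi(u)=\phi(v)\}$ with
$u\ne v$; list them as $K_1,\dots,K_l$. Overwriting $\phi(v)$ by $\phi(u)$ is an
equivariant retraction of $K$ onto the corresponding face. Let $H$ be the
subpower of homomorphisms $K\to F$; it contains $\phi\mapsto\pr_{\phi(1)}$. Let
$\theta_i$ be the congruence of $H$ given by agreement on $K_i$.

We first show that if $a,b\in H$ agree on $K_i\cap K_j$, where $i\ne j$, then
$(a,b)\in\theta_i\vee\theta_j$. Choose retractions $r_i$ and $r_j$ as above. If
the two pairs of indices share an element, use it as $u$ in both. Then $r_ir_j$
maps $K$ into $K_i\cap K_j$, and so
\[a\mathrel{\theta_i}ar_i\mathrel{\theta_j}ar_ir_j
=br_ir_j\mathrel{\theta_j}br_i\mathrel{\theta_i}b.\]

Let $S_j$ be the subpower of those $g:\partial K\to F$ that agree on
$K_1\cup\dots\cup K_j$ with some member of $H$. Since faces are retracts, $S_1$
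contains all homomorphisms $\partial K\to F$, while $S_l$ consists of the
fillable ones. By Lemmas~\ref{lem:cd} and~\ref{lem:jabs} and
Theorem~\ref{thm:bb}, it suffices to prove $S_{j+1}\jabs S_j$ for $j<l$.

Put $\alpha=\theta_1\cap\dots\cap\theta_j$ and $\beta=\theta_{j+1}$. Each
$g\in S_j$ has a \emph{witness}: a pair $(a,b)\in H^2$ such that $a$ agrees with
$g$ on $K_1\cup\dots\cup K_j$ and $b$ agrees with $g$ on $K_{j+1}$. By the
previous paragraphs and distributivity, every witness lies in
\[\bigcap_{i\le j}(\theta_i\vee\beta)=\alpha\vee\beta.\]
Moreover, $g\in S_{j+1}$ if and only if $g$ has a witness in $\alpha\circ\beta$.
Applying an operation of $\C$ to witnesses gives a witness for the result.
Hence the operations that show $\alpha\circ\beta\jabs\alpha\vee\beta$ also show
$S_{j+1}\jabs S_j$.
\end{proof}

We now extend homomorphisms one dimension at a time, as one does with
simplicial sets.

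\begin{lemma}\label{lem:helly}
There is a finite set $\M$ of finite $\Omega$-sets, none of which maps to $F$,
such that every finite $\Omega$-set that does not map to $F$ contains a copy of
a member of $\M$.
\end{lemma}

\begin{proof}
For $2\le k\le N$, let $t_k$ be an absorbing operation given by
Lemma~\ref{lem:fill}. By adding dummy variables we may give all the $t_k$ the
same arity $c\ge2$. Let $M$ be a finite $\Omega$-set such that $M\notto F$ but
all proper $\Omega$-subsets of $M$ map to $F$. Let $Y$ be a minimal generating
set of $M$. We prove that $|Y|<c^{N-1}$. Then $|M|<N^Nc^{N-1}$, and the lemma
follows.

Suppose that $|Y|\ge c^{N-1}$. Let $M_k$ be the $\Omega$-subset of all $\pi m$
with $m\in M$ and $|\pi([N])|\le k$. For $J\subseteq Y$, let $M^J$ be the
$\Omega$-subset generated by $Y\setminus J$. We show by induction on $k$ that
\begin{equation}\label{eq:claim}
M_k\cup M^J\to F\qquad\text{whenever }|J|=c^{k-1}.
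\end{equation}
For $k=N$ this is a contradiction, since $M_N=M$.

Let $k=1$. The set $M^J$ is proper, so it maps to $F$. The set $M_1$ is a union
of sets $\{\pi m:\pi\text{ constant}\}$, each of which is generated by any of
its elements. So any two of them are equal or disjoint, and each is contained
in $M^J$ or disjoint from it. Each lies in a proper subset $\Omega y$ with
$y\in Y$, and hence maps to $F$. This proves~\eqref{eq:claim} for $k=1$.

Let $k\ge2$. Split $J$ into parts $J_1,\dots,J_c$ of equal size, and take
homomorphisms $h_i:M_{k-1}\cup M^{J_i}\to F$. On $M_{k-1}\cup M^J$ define
$h=t_k(h_1,\dots,h_c)$. Suppose that $h$ has been extended to an
$\Omega$-subset $L$, and let $m\in M_k\setminus L$. It suffices to extend $h$
to $L\cup\Omega m$.

Write $m=(\iota\circ\kappa)m'$ with $\kappa:[N]\to[k]$ and an injective
$\iota:[k]\to[N]$. Then $\chi(\phi)=(\phi\circ\kappa)m'$ defines a homomorphism
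of $K$ onto $\Omega m$ that maps $\partial K$ into $M_{k-1}$. If $\phi$ is
injective, then $\chi(\phi)$ generates $\Omega m$, so $\chi(\phi)\notin L$.

Choose $y\in Y$ with $m\in\Omega y$. For every $i$ with $y\notin J_i$, the map
$h_i\chi$ is defined on all of $K$. Thus the restriction of $h_i\chi$ to
$\partial K$ is fillable for all but at most one $i$. By absorption, the
restriction of $h\chi$ to $\partial K$ extends to some $a:K\to F$.

We still have to make $a$ constant on the fibres of $\chi$. Let $\Gamma$ be the
group of permutations $\gamma$ of $[k]$ such that
$\chi(\phi\circ\gamma)=\chi(\phi)$ for all $\phi\in K$. Using an idempotent
symmetric polymorphism $s$ of arity $|\Gamma|$, put
\[a'(\phi)=s\bigl(a(\phi\circ\gamma):\gamma\in\Gamma\bigr).\]
Then $a'$ is a homomorphism, it equals $h\chi$ on $\partial K$, and
$a'(\phi\circ\gamma)=a'(\phi)$ for all $\gamma\in\Gamma$.

Let $\chi(\phi)=\chi(\phi')$. If this element is in $L$, then
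$\phi,\phi'\in\partial K$ and $a'(\phi)=a'(\phi')$. Otherwise $\phi$ and $\phi'$
are injective, and we claim that they have the same image. If not, some $u$
lies in the image of $\phi$ but not in that of $\phi'$. Let $\pi\in\Omega$ move
$u$ to another point of the image of $\phi$ and fix all other points. Then
$\chi(\phi')=\chi(\pi\phi')=\chi(\pi\phi)\in M_{k-1}\subseteq L$, a
contradiction. So $\phi'=\phi\circ\gamma$ for a permutation $\gamma$. As $\phi$
generates $K$, we have $\gamma\in\Gamma$, and again $a'(\phi)=a'(\phi')$.
Therefore $a'$ factors through $\chi$ and gives the required extension of $h$.
\end{proof}

The members of $\M$ need not be trees. To replace them by trees we need tree
duality, which we derive from a theorem of Herwig and Lascar. A \emph{partial
automorphism} is an isomorphism between two induced substructures.

\begin{theorem}[\cite{HL}]\label{thm:hl}
Let $\M$ be a finite set of finite structures, and let $X_0$ be a finite induced
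substructure of a possibly infinite structure $X$ to which no member of $\M$
maps. Suppose that given partial automorphisms of $X_0$ extend to automorphisms
of $X$. Then they also extend to automorphisms of a finite structure
$X_1\supseteq X_0$ to which no member of $\M$ maps. \qed
\end{theorem}

\begin{lemma}\label{lem:td}
Both $B$ and $F$ have tree duality.
\end{lemma}

\begin{proof}
Let $I$ be the set of pairs $(\pi,\pi')\in\Omega^2$ such that $\pi$ and $\pi'$
have the same image. For a group $\Delta$ with chosen elements
$\delta_{\pi,\pi'}$ indexed by $I$, let $M(\Delta)$ be the quotient of
$\Delta\times\Omega$ by the identifications
\[(g,\rho\pi)\sim(g\delta_{\pi,\pi'},\rho\pi')\qquad
(g\in\Delta,\ \rho\in\Omega,\ (\pi,\pi')\in I).\]
Denote the class of $(g,\rho)$ by $[g,\rho]$. Left multiplication in the second
coordinate makes $M(\Delta)$ an $\Omega$-set. Left multiplication in the first
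is an action of $\Delta$ by automorphisms.

Let $\Gamma$ be the free group on generators $\gamma_{\pi,\pi'}$ indexed by $I$.
Its Cayley graph is a tree, so we can choose numbers $i_g\in[N]$ one after
another such that $\pi(i_g)=\pi'(i_{g\gamma_{\pi,\pi'}})$ for all $g\in\Gamma$
and $(\pi,\pi')\in I$. Then $[g,\rho]\mapsto\pr_{\rho(i_g)}$ is a homomorphism
$M(\Gamma)\to F$. Consequently no member of $\M$ maps to $M(\Gamma)$.

Let $X_0$ consist of the classes $[g,\rho]$ in which $g$ is $1$ or a generator.
Apply Theorem~\ref{thm:hl} to the partial automorphisms
$[1,\rho]\mapsto[\gamma_{\pi,\pi'},\rho]$ of $X_0$. We obtain a finite structure
$X_1$ with automorphisms $\delta_{\pi,\pi'}$ extending them; let $\Delta$ be its
automorphism group. In $X_1$ we have
\[\delta_{\pi,\pi'}([1,\rho\pi'])=[\gamma_{\pi,\pi'},\rho\pi']=[1,\rho\pi].\]
So $[g,\rho]\mapsto g([1,\rho])$ is a well-defined homomorphism
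$M(\Delta)\to X_1$. The finite $\Omega$-set $M(\Delta)$ therefore contains no
member of $\M$, and Lemma~\ref{lem:helly} gives $h:M(\Delta)\to F$.

Let $f\in F$ be obtained by applying an idempotent symmetric polymorphism of
arity $|\Delta|$ to the elements $h[g,\mathrm{id}]$ with $g\in\Delta$. Since
$h[g,\pi]=h[g\delta_{\pi,\pi'},\pi']$, we have $\pi f=\pi'f$ for all
$(\pi,\pi')\in I$. This says that $f$ is totally symmetric. By the choice of
$N$, it defines a homomorphism $s:\U B\to B$ with $s(\{b\})=b$.

Finally, send a non-empty set $S\subseteq F$ to the operation
$x\mapsto s(\{g(x):g\in S\})$. This operation belongs to $F$, and the assignment
commutes with $\Omega$. The relation of $\U F$ indexed by $\pi$ consists of the
pairs $(S,\pi S)$, so $\U F\to F$. Now use Theorem~\ref{thm:fv}.
\end{proof}

The last lemma merges finitely many trees into one oriented tree. The encoding
of relations by oriented paths is of the kind used in~\cite{FV,BDJN}.

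\begin{lemma}\label{lem:one}
Let $T_1,\dots,T_m$ be trees in a vocabulary of binary symbols, with $m\ge1$.
There are an oriented tree $T$ and a right adjoint $\Phi$ from digraphs such
that $T\to\Phi^{-1}X$ if and only if $T_i\to X$ for some $i$.
\end{lemma}

\begin{proof}
Introduce new binary symbols $L_1,\dots,L_m$. Form a tree $T^*$ from the
disjoint union of the $T_i$ by adding a root with an $L_i$-arc to a chosen
vertex of $T_i$ for each $i$. To form $\Lambda_1X$, take disjoint copies
$X_1,\dots,X_m$ of $X$. For each $i$ and each $x\in X_i$, add a copy of $T^*$ in
which $T_i$ is deleted and the $L_i$-arc is redirected to $x$. A homomorphism
$T^*\to\Lambda_1X$ sends the root to a root attached to some $X_i$, and then
maps $T_i$ into $X_i$. Conversely, $T_i\to X$ implies $T^*\to\Lambda_1X$.

Let $q$ be twice the number of symbols of $T^*$. For $j\in[q]$, let $Z_j$ be the
directed path with $q+2$ arcs in which arc number $j+1$ is replaced by a zigzag
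${+}{-}{+}$. Assign to each symbol $R$ two of these paths, $Z_{R,1}$ and
$Z_{R,2}$, using each path once. Form the digraph $\Lambda_2Y$ by replacing each
$R$-arc $(u,v)$ of $Y$ with a new vertex $w$, a copy of $Z_{R,1}$ from $u$ to
$w$ and a copy of $Z_{R,2}$ from $v$ to $w$. Then $T=\Lambda_2T^*$ is an
oriented tree.

The vertices of $Y$ lie on level $0$ of $\Lambda_2Y$, the vertices $w$ on level
$q+2$, and all others strictly between. A homomorphism $T\to\Lambda_2Y$
preserves levels. So it maps each copy of $Z_j$ onto a copy of some $Z_l$, ends
to ends. The two paths have equally many vertices, hence this map is an
isomorphism and $j=l$. It follows that $T\to\Lambda_2Y$ if and only if
$T^*\to Y$.

Both $\Lambda_1$ and $\Lambda_2$ are left adjoints given by patterns: $P$ is the
image of a single vertex and $Q_R$ the image of a single $R$-arc. Take
$\Phi^{-1}=\Lambda_2\Lambda_1$.
\end{proof}

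\begin{proof}[Proof of Theorem~\ref{thm:main}, (4)$\Rightarrow$(2)]
The set $\M$ is non-empty, as the one-point $\Omega$-set does not map to $F$. By
Lemma~\ref{lem:td}, for each $M\in\M$ there is a tree $T_M$ with $T_M\to M$ and
$T_M\notto F$. By Lemma~\ref{lem:helly}, a finite $\Omega$-set maps to $F$ if
and only if no $T_M$ maps to it. Apply Lemma~\ref{lem:one} to these trees, and
take $\Psi$ from Lemma~\ref{lem:free}. For every $X$,
\[X\to B\iff\Psi^{-1}X\to F\iff T\notto\Phi^{-1}\Psi^{-1}X
\iff X\to\Psi\Phi D(T).\]
Thus $B$ is homomorphically equivalent to $\Psi\Phi D(T)$.
\end{proof}

\section{Forbidden templates}\label{sec:forb}

The two propositions of this section give (4)$\Leftrightarrow$(5) and complete
the proof of Theorem~\ref{thm:main}. The first is due to Meyer and Starke; we
include a short proof.

\begin{prop}[\cite{MS}]
A structure $B$ has symmetric polymorphisms of all arities if and only if it
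generates no fixed-point-free action of a finite simple group.
\end{prop}

\begin{proof}
If an action of a finite group $\Gamma$ has a symmetric polymorphism of arity
$|\Gamma|$, then applying it to $(\gamma x:\gamma\in\Gamma)$ gives a fixed
point. Conversely, suppose that no $k$-ary polymorphism of $B$ is symmetric.
Let $\Gamma$ be a minimal group of permutations of the $k$ arguments that fixes
no $k$-ary polymorphism, and let $\Delta$ be a maximal proper normal subgroup
of $\Gamma$. The simple group $\Gamma/\Delta$ has a fixed-point-free action on
the non-empty set of $\Delta$-invariant $k$-ary polymorphisms. This action is
$\Psi B$ for a pattern in which $P$ and all $Q_R$ equal $B^k/\Delta$.
\end{proof}

\begin{prop}
A structure $B$ has a Maltsev chain if and only if it does not generate $W$.
\end{prop}

\begin{proof}
Name the elements of $W$ as follows:
\[o=(0,0,1),\quad\ell=(1,1,1),\quad a=(0,1,1),\quad a'=(0,1,0),\quad
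b=(1,0,1),\quad b'=(1,0,0).\]
For the forward implication it suffices to show that $W$ has no Maltsev chain.
Suppose that it has one. Put $c_0=o$, $c_i=d_i(o,\ell,\ell)$ and
$g_i=d_i(o,a,\ell)$. Because $C_0$ and $C_1$ are preserved,
$c_{i-1}=d_i(o,o,\ell)$ and $c_n=\ell$. We have $g_i\in U$, and applying $e_i$
to $(o,o),(a,a'),(a',a'),(a',a),(\ell,\ell)$ shows that $(g_i,g_i)\in E$. Hence
$g_i\in\{o,\ell\}$. The relation $S$ contains $(o,o)$, $(o,a)$, $(a,\ell)$ and
$(\ell,\ell)$, so it contains $(c_i,c_i)$, $(c_{i-1},g_i)$ and $(g_i,c_i)$. It
follows that $c_{i-1}=g_i=c_i$ for all $i$, and $o=\ell$, a contradiction.

Conversely, let $B$ have no Maltsev chain; we may assume that $B$ is a core.
Define a digraph $D$ on the idempotent binary polymorphisms. Its arcs are the
pairs
\[\bigl(e(x,x,x,x,y),\ e(x,y,y,y,y)\bigr),\]
where $e$ is an idempotent polymorphism satisfying (M1). The arc set contains
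all loops and is closed under idempotent polymorphisms. By assumption, $D$ has
no directed walk from the projection $x$ to the projection $y$.

We claim that $x$ and $y$ even lie in different weak components. Let $L$ be the
set of pairs $(f(x,x,y),f(x,y,y))$, where $f$ is an idempotent ternary
polymorphism. The arc given by $e$ lies in $L$, as we see from
$f(x,z,y)=e(x,z,z,z,y)$. So does its reverse, as we see from
$f(x,z,y)=e(x,x,z,y,y)$. If the claim fails, there is therefore a sequence
$y=u_0,u_1,\dots,u_l=x$ with all $(u_{j-1},u_j)\in L$. Let $(g,g')$ be any arc
of $D$. Each pair $(u_{j-1}(g,g'),u_j(g,g'))$ is obtained by applying some $f$
to the arcs $(g,g),(g,g'),(g',g')$, so it is an arc. These arcs form a directed
walk from $g'$ to $g$. Thus weak components are strongly connected, and there is
a directed walk from $x$ to $y$, a contradiction. Hence there is a map
$\chi:V(D)\to\{0,1\}$, constant on weak components, with $\chi(x)=0$ and
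$\chi(y)=1$.

Take the pattern $P=B^W$, $Q_R=B^{R(W)}$, $q_{R,i}(z)=z\circ p_i$, where
$p_i:R(W)\to W$ takes the $i$-th entry. The elements of $\Psi B$ are the
polymorphisms with arguments indexed by $W$, and the projections show that
$W\to\Psi B$. We construct a homomorphism $\Psi B\to W$. Composing each
polymorphism with the inverse of its diagonal retracts $\Psi B$ onto its
idempotent elements, so we consider only these.

For such an $f$, let $f^1(x,y)$ be obtained by substituting $x$ for the
arguments indexed by triples with $p=0$, and $y$ for those with $p=1$. Define
$f^2$ in the same way using $q$. Send $f$ to $(\chi(f^1),\chi(f^2),m)$, where
$m=1$ exactly when $f\in U(\Psi B)$ or $\chi(f^1)=\chi(f^2)$. This map preserves
$U$. It preserves $C_0$ and $C_1$, which in $\Psi B$ contain only the projections
to $o$ and to $\ell$. It preserves $S$, because $(f,\tilde f)\in S(\Psi B)$
implies $f^2=\tilde f^1$.

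Let $(f,\tilde f)\in E(\Psi B)$. Then there is an idempotent polymorphism $g$,
with arguments indexed by the eight pairs of $E(W)$, such that
\begin{align*}
f(z)&=g(z_o;\ z_a,z_{a'},z_{a'};\ z_b,z_{b'},z_{b'};\ z_\ell),\\
\tilde f(z)&=g(z_o;\ z_{a'},z_{a'},z_a;\ z_{b'},z_{b'},z_b;\ z_\ell).
\end{align*}
In particular $f^1=\tilde f^1$ and $f^2=\tilde f^2$. It remains to prove that
$\chi(f^1)=\chi(f^2)$ if both $f$ and $\tilde f$ are in $U(\Psi B)$. In that case
neither depends on $z_{a'}$ or $z_{b'}$. So both equal $c(z_o,z_a,z_b,z_\ell)$,
where $c(x,y,y',w)=g(x;y,y,y;y',y',y';w)$. Therefore the operations
\[g(x;\ y,z,u;\ w,w,w;\ w)\qquad\text{and}\qquad g(x;\ w,w,w;\ y,z,u;\ w)\]
of $(x,y,z,u,w)$ satisfy (M1). They give arcs of $D$ from $f^1=c(x,x,y,y)$ and
from $f^2=c(x,y,x,y)$ to the same vertex $c(x,y,y,y)$. Hence
$\chi(f^1)=\chi(f^2)$.
\end{proof}

\section{Recognising tree duality}

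In this section relations are given by lists of tuples, and reductions run in
polynomial time. The existence of a Maltsev chain can be decided in exponential
time, by computing the core and searching the digraph $D$ of the last proof.
Tree duality is also in EXPTIME~\cite{CL}. So Theorem~\ref{thm:main} has the
following consequence.

\begin{cor}\label{cor:dec}
Whether a given structure is generated by a structure with finite duality can
be decided in exponential time. \qed
\end{cor}

For tree duality itself, this upper bound is exact.

\begin{theorem}\label{thm:exp}
Deciding whether a given structure has tree duality is EXPTIME-complete, and so
is deciding whether a given digraph has bounded-height tree duality. Both
problems remain EXPTIME-complete for core digraphs.
\end{theorem}

We use two known results. Kozik proved that membership in the clone of a
certain fixed finite algebra is EXPTIME-complete. Viewing the table of an
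operation as a vector gives the following form of his theorem.

\begin{theorem}[\cite{Kozik}]\label{thm:kozik}
There is a finite algebra $A$ with finitely many basic operations for which the
following problem is EXPTIME-hard: given $a_1,\dots,a_k,b\in A^p$, decide whether
$b$ lies in the subalgebra generated by $a_1,\dots,a_k$. \qed
\end{theorem}

\begin{theorem}[\cite{BDJN}]\label{thm:bdjn}
Let $B$ be a core with non-empty relations. There is a core digraph
$\mathcal D(B)$ that maps to a directed path and has, for each $k$, an idempotent
totally symmetric polymorphism of arity $k$ if and only if $B$ has one. It can
be constructed in time polynomial in $|B|$, the sum of the arities of the
relations, and the product of their sizes. \qed
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Both problems are in EXPTIME: for digraphs with tree duality, bounded height can
be tested in polynomial space~\cite{FT}.

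For hardness, take an instance of the problem in Theorem~\ref{thm:kozik}, and
let $A_0\subseteq A^p$ be the subalgebra generated by $a_1,\dots,a_k$. By
repeating coordinates we may assume that $p$ is prime, and we index them by
$\Z_p$. We treat nullary operations as constant unary ones. Define a structure
$B$ on $\{0,1\}\cup(\Z_p\times(A\cup\{\bot\}))$ with the following relations.
\begin{itemize}
\item For each basic operation $f$ of arity $r$, the relation $R_f$ consists of
the tuples $(x_1,\dots,x_r,y)\in\{0,1\}^{r+1}$ with $\min_jx_j\le y$, and of the
tuples $((i,x_1),\dots,(i,x_r),(i,y))$ in which some $x_j$ is $\bot$ or
$y=f(x_1,\dots,x_r)$.
\item The relation $S$ consists of $(1,\dots,1,0)$ and the tuples
$((i,a_1(i)),\dots,(i,a_k(i)),(i,b(i)))$ for $i\in\Z_p$.
\item The relation $E$ consists of $\{0,1\}^2$ and all pairs $((i,x),(i+1,y))$.
\item Every singleton is a unary relation; thus $B$ is a core.
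\end{itemize}
For $c\in A^p$, put $\hat c=\{(i,c(i)):i\in\Z_p\}$. We claim that $\U B\to B$ if
and only if $b\notin A_0$.

Suppose that $b\in A_0$ and $h:\U B\to B$. As $(\hat b,\hat b)\in E(\U B)$, we
have $h(\hat b)\in\{0,1\}$. As $(\hat a_1,\dots,\hat a_k,\hat b)\in S(\U B)$, it
follows that $h(\hat a_j)=1$ for all $j$ and $h(\hat b)=0$. But if
$c=f(c_1,\dots,c_r)$, then $(\hat c_1,\dots,\hat c_r,\hat c)\in R_f(\U B)$. By
induction $h(\hat c)=1$ for all $c\in A_0$, a contradiction.

Now suppose that $b\notin A_0$. We map each connected component of $\U B$ to
$B$. For a set $X\in\U B$, let $X_i=\{x:(i,x)\in X\}$ and
$I(X)=\{i:X_i\ne\emptyset\}$. In a tuple of $\U B$, either all entries meet
$\{0,1\}$ or none does. The set $I(X)$ is the same for all entries of an
$R_f$-tuple or an $S$-tuple, and it is shifted by $1$ along an $E$-arc. So there
are three kinds of components.

If all sets in the component meet $\{0,1\}$, send $X$ to $\min(X\cap\{0,1\})$.
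This is a homomorphism, because the restrictions of the relations to $\{0,1\}$
are closed under minimum.

Next suppose that no set meets $\{0,1\}$ and every $I(X)$ is a proper subset of
$\Z_p$. Since $p$ is prime, $\Z_p$ acts freely on its non-empty proper subsets.
So we can choose $i(I)\in I$ for each of them, with $i(I+1)=i(I)+1$. For
$i=i(I(X))$, send $X$ to $(i,x)$ if $X_i=\{x\}$, and to $(i,\bot)$ if $|X_i|>1$.
This preserves $E$, $S$ and the singletons. It also preserves $R_f$: if the
first $r$ entries of a tuple are sent to $(i,x_1),\dots,(i,x_r)$ with no $x_j$
equal to $\bot$, then its last entry $Y$ has $Y_i=\{f(x_1,\dots,x_r)\}$.

Finally suppose that no set meets $\{0,1\}$ and $I(X)=\Z_p$ throughout. Then no
$X$ lies in a singleton relation. Send $X$ to $1$ if $X=\hat c$ for some
$c\in A_0$, and to $0$ otherwise. This preserves $E$. It preserves $R_f$, because
an $R_f$-tuple of the component that begins with $\hat c_1,\dots,\hat c_r$ ends
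with $\hat c$ for $c=f(c_1,\dots,c_r)$. The only possible $S$-tuple in the
component is $(\hat a_1,\dots,\hat a_k,\hat b)$, and it goes to $(1,\dots,1,0)$.
The claim is proved.

Apart from the singletons, $B$ has a fixed number of relations, each of
polynomial size. So $\mathcal D(B)$ can be constructed in polynomial time. A core
has tree duality if and only if it has idempotent totally symmetric
polymorphisms of all arities. Hence $\mathcal D(B)$ has tree duality if and only
if $b\notin A_0$. Since $\mathcal D(B)$ maps to a directed path, for this digraph
tree duality is equivalent to bounded-height tree duality, as observed in the
Example. As EXPTIME is closed under complement, the theorem follows.
\end{proof}

\section{Concluding comments}

Theorem~\ref{thm:main} shows how far right adjoints can take finite duality.
Neither half of its condition (4) can be dropped: the path in the Example has
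symmetric polymorphisms but no Maltsev chain, and the directed $2$-cycle has a
Maltsev polymorphism but no symmetric binary one.

Some questions remain. We have no lower bound to match
Corollary~\ref{cor:dec}, and tree duality may be easier to recognise in the
presence of a Maltsev chain. The digraphs in the proof of Theorem~\ref{thm:exp}
are not trees, so the complexity of recognising oriented trees with tree
duality, asked for in~\cite{Bod}, is not settled here. Finally, our
construction uses arbitrary patterns. It does not decide membership in the
class of~\cite{FT} that is obtained from finite duals by arc graphs and
products alone.

\end{document}
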